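\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Bir}{\textnormal{Bir}}
\newcommand{\Cr}{\textnormal{Cr}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\Spec}{\textnormal{Spec}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finite orbits and soficity of birational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that the group of birational transformations of a variety over any field is sofic. The only algebraic tools are Hilbert's basis theorem and the Nullstellensatz. Both the specialization of the variety and the Lang--Weil estimates are replaced by one noetherian induction, which shows that a generic finite orbit is already a sofic approximation. With the Lang--Weil estimates added, the same construction also recovers the polynomial bound on the sofic profile.
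\end{abstract}

\maketitle

\section{Introduction}

Consider a variety $X$ over a field $K$, by which we mean an integral $K$-scheme of finite type. Its group $\Bir_K(X)$ of birational transformations is isomorphic to the group $\Aut_K(L)$ of $K$-automorphisms of its function field $L$. For the affine space of dimension $d$, this is the {\em Cremona group} $\Cr_d(K)$.

Our aim is an elementary proof of the following result, which Cornulier \cite[Theorem 1.1]{Co1} obtained for absolutely irreducible varieties.

\begin{thm}\label{main}
If $L/K$ is a finitely generated field extension, then $\Aut_K(L)$ is sofic. Thus $\Bir_K(X)$ is sofic for every variety $X$ over every field $K$, and in particular so are all Cremona groups.
\end{thm}

Soficity, a notion due to Gromov \cite{Gro} and Weiss \cite{Wei}, is defined as follows. For permutations $u,v$ of a nonempty finite set $\Omega$, let $\mathsf{d}(u,v)$ be the proportion of points at which they differ. Let $E$ be a finite subset of a group, with $1\in E$. An {\em $\eps$-approximation of $E$ on $\Omega$} is a map $\phi:E\to\Sym(\Omega)$ such that
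\begin{itemize}
\item $\phi(1)$ is the identity;
\item $\mathsf{d}(\phi(g)\phi(h),\phi(gh))\le\eps$ whenever $g,h,gh\in E$;
\item $\mathsf{d}(\phi(g),\phi(h))\ge 1-\eps$ whenever $g,h\in E$ are distinct.
\end{itemize}
The group is {\em sofic} if every such $E$ has an $\eps$-approximation for every $\eps>0$. It suffices to check this in finitely generated subgroups.

The proof in \cite{Co1}, the only earlier one we know of, has two steps. First, $X$ is specialized to an absolutely irreducible variety over a finite field. This uses generic flatness, the openness of flat morphisms, a theorem of Grothendieck on geometrically integral fibres, and dimension theory. Second, the Lang--Weil estimates \cite{LW} show that few rational points lie on the locus where the given transformations are undefined or coincide.

Here we need neither step. We let the group act partially on the points of a finitely generated ring over all finite fields at once. The orbits are finite, and we take for $\Omega$ {\em a single orbit}. Its size is never estimated. An irreducible proper closed subset $Z$ takes up little of a generic orbit for the following reason. If the union of the translates of $Z$ is not dense, a generic orbit misses $Z$. If it is dense, then for each $n$ some nonempty open part of $Z$ has $n$ disjoint translates, and so takes up at most $1/n$ of any orbit. Noetherian induction handles the rest of $Z$.

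Cornulier also proved a quantitative complement \cite[Corollary 4.5]{Co1}: the {\em sofic profile} of $\Bir_K(X)$ is $O(r^{\dim X})$. We recover it in the following form.

\begin{thm}\label{profile}
Let $L/K$ be finitely generated of transcendence degree $d$, and let $E\subset\Aut_K(L)$ be finite, with $1\in E$. There is a constant $C$ such that, for every $r\ge1$, the set $E$ has a $(1/r)$-approximation on at most $Cr^d$ points.
\end{thm}

For this complement, and only there, we use the Lang--Weil estimates as \cite{Co1} does. Flatness and irreducibility of fibres are still not needed.

Several ideas come from earlier work. Completing partial bijections on points over finite fields to permutations is the idea of \cite{Co1}. The passage to a finitely generated ring goes back to Malcev \cite{Mal}, and was applied to automorphisms of schemes by Bass and Lubotzky \cite{BL}. Partial actions are due to Exel \cite{Ex}, and are applied to birational groups in \cite{Co2}. Our Lemma \ref{generic} is an analogue, for finite orbits of a partial group action, of the zero-density theorems for a single self-map of a noetherian space. These are due to Favre, Gignac, Bell--Ghioca--Tucker and Petsche; see \cite{Gi,BGT} and the account in \cite{Xie}. The closest argument we know of concerns the orbits of a generic sequence under one endomorphism, in work of Ji, Xie and Zhang \cite[\S3]{JXZ}. Comparing a minimal non-negligible subvariety with its translates is also familiar from Furstenberg's proof of the Borel density theorem \cite{Fu}. None of these dynamical results is assumed below.

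\medskip

{\bf Outline of the paper.} Section \ref{s:sofic} is the entire proof of Theorem \ref{main}. Theorem \ref{profile} is derived in Section \ref{s:profile}.

\section{Soficity of birational groups}\label{s:sofic}

A topological space is {\em noetherian} if every nonempty family of closed subsets has a minimal member. It is {\em irreducible} if it is nonempty and is not the union of two proper closed subsets; finitely many nonempty open subsets then always have a common point.

\begin{defn}
A {\em partial action} of a group $\Gamma$ on an irreducible space $P$ assigns to each $g\in\Gamma$ a nonempty open subset $U_g$ and a homeomorphism $U_g\to U_{g^{-1}}$, written $x\mapsto gx$, such that
\begin{itemize}
\item $U_1=P$ and $1x=x$ for all $x$;
\item if $x\in U_h$ and $hx\in U_g$, then $x\in U_{gh}$ and $(gh)x=g(hx)$.
\end{itemize}
The {\em orbits} $\Gamma x=\{gx: g\in\Gamma,\ x\in U_g\}$ form a partition of $P$. The partial action is {\em generically free} if, for all $g\neq h$, we have $gx\ne hx$ on some nonempty open subset of $U_g\cap U_h$.
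\end{defn}

Theorem \ref{main} results from the next two propositions.

\begin{prop}\label{model}
Let $L/K$ be a finitely generated field extension. Every finitely generated subgroup $\Gamma$ of $\Aut_K(L)$ has a generically free partial action, with finite orbits, on an irreducible noetherian space.
\end{prop}

\begin{prop}\label{criterion}
A group that has a generically free partial action, with finite orbits, on an irreducible noetherian space is sofic.
\end{prop}

We first describe the space. Let $A$ be a domain that is finitely generated as a ring. We use two classical facts \cite[Theorems 1.2 and 4.19]{Eis}: the ring $A$ is noetherian (Hilbert's basis theorem), and each nonzero element of $A$ has nonzero image under some homomorphism to a finite field (the Nullstellensatz over $\mathbf{Z}$).

Fix an algebraic closure $\overline{\F}_p$ for each prime $p$. Let $P$ be the set of all ring homomorphisms $x:A\to\overline{\F}_p$, with $p$ varying, and write $a(x)$ for the image of $a$ under $x$. Give $P$ the Zariski topology, with basic open sets
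\[P_a=\{x\in P:a(x)\neq0\},\qquad a\in A\smallsetminus\{0\}.\]
The closed sets are the zero sets of ideals, so $P$ is noetherian. Each $P_a$ is nonempty and $P_a\cap P_b=P_{ab}$, so $P$ is irreducible.

Let $F$ be the fraction field of $A$. For $x\in P$, let $A_x\subset F$ be the ring of fractions $a/b$ with $a,b\in A$ and $b(x)\ne0$. Then $x$ extends to a homomorphism $f\mapsto f(x)$ on $A_x$, and $f\in A_x$ is invertible in $A_x$ if $f(x)\neq0$. For nonzero $f\in F$, both
\[\{x:f\in A_x\}\qquad\textnormal{and}\qquad P_f=\{x:f\in A_x,\ f(x)\ne0\}\]
are open and nonempty. Indeed, they are the unions of the $P_b$ and of the $P_{ab}$ respectively, over all expressions $f=a/b$.

\begin{proof}[Proof of Proposition \ref{model}]
Write $L=K(t_1,\dots,t_m)$, and let $S$ be a finite symmetric generating subset of $\Gamma$. Express each $s(t_j)$, for $s\in S$, as a quotient of polynomials in $t_1,\dots,t_m$ over $K$. Let $R$ be any finitely generated subring of $K$ containing their coefficients. Put $A=R[t_1,\dots,t_m]\subset L$, with $F$ and $P$ as above. Each $s\in S$ fixes $R$ pointwise and sends the $t_j$ into $F$, so $\Gamma$ preserves $F$.

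For $g\in\Gamma$, let $D_g=\{x\in P:g^{-1}(A)\subset A_x\}$. The condition need only be checked on $t_1,\dots,t_m$, so $D_g$ is open and nonempty. For $x\in D_g$, define $gx\in P$ by
\[a(gx)=(g^{-1}a)(x)\qquad(a\in A).\]
Clearly $D_1=P$ and $1x=x$. The preimage of $P_a$ under $x\mapsto gx$ is $D_g\cap P_{g^{-1}a}$. Hence the preimage of every nonempty open set is open and nonempty. In particular the map is continuous, and
\[U_g=\{x\in D_g:gx\in D_{g^{-1}}\}\]
is open and nonempty.

Let $x\in D_h$ and $f\in A_{hx}$, say $f=a/b$ with $b(hx)\neq0$. Then $h^{-1}b$ is invertible in $A_x$, so $h^{-1}f\in A_x$ and $(h^{-1}f)(x)=f(hx)$. Letting $f$ range over $g^{-1}(A)$, we get
\begin{equation}\label{comp}
x\in D_h,\ \ hx\in D_g\quad\Longrightarrow\quad x\in D_{gh},\ \ (gh)x=g(hx).
\end{equation}
It follows that $g$ and $g^{-1}$ give mutually inverse homeomorphisms between $U_g$ and $U_{g^{-1}}$. Suppose that $x\in U_h$ and $hx\in U_g$, and put $y=g(hx)$. By \eqref{comp}, $x\in D_{gh}$ and $(gh)x=y$. Also $y\in D_{g^{-1}}$ and $g^{-1}y=hx\in D_{h^{-1}}$, so $y\in D_{(gh)^{-1}}$ by \eqref{comp} again. Thus $x\in U_{gh}$, and we have a partial action.

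If $g\ne h$, then $f=g^{-1}t_j-h^{-1}t_j$ is nonzero for some $j$. For $x\in U_g\cap U_h\cap P_f$ we have $t_j(gx)-t_j(hx)=f(x)\ne0$. So the partial action is generically free.

Finally, since $A$ is finitely generated, each $x\in P$ takes its values in some finite field $\F_q$, and there are only finitely many homomorphisms $A\to\F_q$. Every $gx$ is one of them, so $\Gamma x$ is finite.
\end{proof}

Proposition \ref{criterion} rests on the following lemma, which takes the place of point counting.

\begin{lem}\label{generic}
Let $\Gamma$ act partially, with finite orbits, on an irreducible noetherian space $P$, and let $Z\ne P$ be closed. For every $\eps>0$ there is a nonempty open subset $W$ of $P$ such that
\[\#(\Gamma x\cap Z)\le\eps\,\#(\Gamma x)\qquad\textnormal{for all }x\in W.\]
\end{lem}

\begin{proof}
Call a closed set {\em thin} if it satisfies the conclusion for every $\eps>0$. The empty set is thin. So is the union of two thin sets, as we see by intersecting the open sets they provide for $\eps/2$. Suppose that the lemma fails, and let $Z$ be a minimal counterexample. Then all proper closed subsets of $Z$ are thin, and therefore $Z$ is irreducible.

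Write $gZ$ for $g(Z\cap U_g)$. The union of all the $gZ$ is dense. Otherwise the complement of its closure would be a nonempty open set of points whose orbits miss $Z$, and $Z$ would be thin. On the other hand, each $gZ$ misses the nonempty open set $g(U_g\smallsetminus Z)$, so no finite union of the $gZ$ is dense.

Fix $\eps>0$ and an integer $n\ge2/\eps$. By the last paragraph, we can choose $g_1,\dots,g_n\in\Gamma$ successively so that
\[g_iZ\not\subset C_i,\qquad\textnormal{where }C_i=\overline{\textstyle\bigcup_{j<i}g_jZ}.\]
Each set $\{z\in Z\cap U_{g_i}:g_iz\notin C_i\}$ is then nonempty and open in $Z$. Since $Z$ is irreducible, so is their intersection $Z'$. The sets $g_iZ'$ are pairwise disjoint, because $g_iZ'$ misses $C_i$, while $g_jZ'\subset C_i$ for $j<i$. For any orbit $\Omega$, the $g_i$ therefore map $\Omega\cap Z'$ bijectively onto $n$ disjoint subsets of $\Omega$. Hence
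\[\#(\Omega\cap Z')\le\frac1n\,\#\Omega\le\frac\eps2\,\#\Omega.\]
The remainder $Z\smallsetminus Z'$ is a proper closed subset of $Z$, so it is thin. The open set $W$ that it provides for $\eps/2$ then works for $Z$ and $\eps$. Thus $Z$ is thin, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $E$ be a finite subset of the group with $1\in E$, and let $\eps>0$. Intersecting finitely many nonempty open sets, we obtain a nonempty open set $V$ such that, for all $x\in V$ and $g,h\in E$, the points $hx$ and $g(hx)$ are defined, and $gx\ne hx$ if $g\ne h$. Let $\Omega$ be any nonempty finite union of orbits such that
\begin{equation}\label{small}
\#(\Omega\smallsetminus V)\le\eps\,\#\Omega.
\end{equation}
Lemma \ref{generic}, applied to the complement of $V$, gives a single orbit with this property.

For $g\in E$, extend the injection $\Omega\cap U_g\to\Omega$, $x\mapsto gx$, to a permutation $\phi(g)$ of $\Omega$. Then $\phi(1)$ is the identity. Let $x\in\Omega\cap V$. If $g,h,gh\in E$, then
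\[\phi(g)\phi(h)x=g(hx)=(gh)x=\phi(gh)x.\]
If $g,h\in E$ are distinct, then $\phi(g)x=gx\neq hx=\phi(h)x$. By \eqref{small}, $\phi$ is an $\eps$-approximation of $E$ on $\Omega$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Sofic profile}\label{s:profile}

Lemma \ref{generic} gives no control on the size of $\Omega$. To prove Theorem \ref{profile}, we keep the construction and choose $\Omega$ differently, using two standard facts. The zero ring has dimension $-\infty$ by convention.

\begin{fact}\label{fibre}
Let $R$ be a domain with fraction field $k$, and let $B$ be a finitely generated $R$-algebra. There is a nonzero $s\in R$ such that $\dim(B\otimes_R\kappa)=\dim(B\otimes_Rk)$ for every homomorphism from $R$ to a field $\kappa$ that does not kill $s$.
\end{fact}

\begin{proof}
If $B\otimes_Rk=0$, take $s\neq0$ with $sB=0$. Otherwise let $e=\dim(B\otimes_Rk)$. Clearing denominators in a Noether normalization of $B\otimes_Rk$, we find $s\ne0$ such that $B[s^{-1}]$ is a finite extension of a polynomial ring in $e$ variables over $R[s^{-1}]$. The corresponding morphism to affine $e$-space is finite and surjective, and remains so after base change to $\kappa$.
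\end{proof}

\begin{fact}[Lang--Weil \cite{LW}]\label{lw}
If $Y$ is an absolutely irreducible variety of dimension $e$ over $\F_q$, then $\#Y(\F_{q^n})/q^{ne}\to1$ as $n\to\infty$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{profile}]
Apply the construction of Proposition \ref{model} to the group $\Gamma$ generated by $E$. Choose the $t_j$ so that $t_1,\dots,t_d$ is a transcendence basis of $L/K$. Choose $R$, with fraction field $k$, large enough that all the $t_j$ are algebraic over $k(t_1,\dots,t_d)$. Then $A\otimes_Rk=k[t_1,\dots,t_m]$ is a domain of dimension $d$. Take $V$ as in the proof of Proposition \ref{criterion}, and a nonzero $a\in A$ with $P_a\subset V$. Then $(A/aA)\otimes_Rk$ has dimension at most $d-1$.

By Fact \ref{fibre} and the Nullstellensatz, there is a homomorphism $\rho:R\to\F_q$ for which
\[Y=\Spec(A\otimes_R\F_q)\qquad\textnormal{and}\qquad Z=\Spec((A/aA)\otimes_R\F_q)\]
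have dimension $d$ and at most $d-1$ respectively. After enlarging $\F_q$, we may assume that all their geometric irreducible components are defined over $\F_q$.

The set $\Omega_n=Y(\F_{q^n})$ consists of those $x\in P$ that extend $\rho$ and take their values in $\F_{q^n}$. It is a union of orbits, because $\Gamma$ fixes $R$ pointwise. Moreover $\Omega_n\smallsetminus V\subset Z(\F_{q^n})$. Applying Fact \ref{lw} to the components of $Y$ and $Z$, we find $n_0\geq1$ and $c\ge q^{n_0}$ such that
\[\tfrac12q^{nd}\le\#\Omega_n\le cq^{nd},\qquad\#(\Omega_n\smallsetminus V)\le cq^{n(d-1)}\qquad(n\ge n_0).\]
Given $r\ge1$, let $n$ be the least integer with $q^n\ge2cr$. Then $n\ge n_0$, and $\Omega_n$ satisfies \eqref{small} with $\eps=1/r$. So $E$ has a $(1/r)$-approximation on $\Omega_n$, and $\#\Omega_n\le c(2cq)^dr^d$.
\end{proof}

\begin{rem}
For Cremona groups, Fact \ref{lw} is unnecessary here too. Taking $m=d$ makes $Y$ an affine space, and a nonzero polynomial of degree $\delta$ has at most $\delta q^{n(d-1)}$ zeros in $\F_{q^n}^d$.
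\end{rem}

\end{document}
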